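# Casimir energy of non-dilute dielectric systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact formula for the Casimir energy of a dispersive dielectric ball made of discrete atoms is derived to all orders in the polarizability. The surface force is proved to be attractive. The energy of a large body of any smooth shape is shown to consist of volume, surface and mean curvature terms. The last of these is absent in the dilute approximation.

## 1. Introduction

We consider the zero-temperature Casimir energy of a connected dielectric made of atoms. Marachevsky [1,2] calculated it for a ball in the order $(\varepsilon-1)^2$ and proved that the surface force is attractive in this order. Here the dilute approximation is removed. The polarizability may have any strength for which the dielectric is stable.

Section 2 gives the energy of a ball, a bound on the error of the dilute formula, and a proof of attraction. Section 3 gives the expansion of the energy for a body of arbitrary smooth shape. Retardation and all many-body dipole interactions are kept throughout.

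Gaussian units with $\hbar=c=1$ are used. The number density is $\rho$, and $\lambda$ is the minimum distance between atoms. The atomic polarizability is isotropic and satisfies $0<\alpha(i\omega)\le\alpha(0)$.

## 2. Casimir energy of a dispersive non-dilute dielectric ball

For a finite set $S$ of atoms, let $K=K_S(\omega)$ be the matrix with $3\times3$ blocks $K_{xx}=0$ and $K_{xy}=\alpha(i\omega)T_\omega(x-y)$, where

$$
T_\omega(\mathbf r)=(\omega^2-\nabla\nabla)\frac{e^{-\omega r}}{r}
=\frac{e^{-\xi}}{r^3}\Big[1+\xi+\xi^2-(3+3\xi+\xi^2)\,\hat{\mathbf r}\hat{\mathbf r}\Big],\qquad \xi=\omega r. \tag{1}
$$

The energy of $S$ is the standard coupled-dipole expression [3]

$$
\mathcal E(S)=\frac1{2\pi}\int_0^\infty d\omega\,\ln\det(1+K_S). \tag{2}
$$

Higher multipoles and hyperpolarizabilities are outside this model. The second order of (2) is the sum over pairs of the potential $U(r)=-\frac1{2\pi}\int_0^\infty\alpha^2\,\mathrm{tr}\,T_\omega^2\,d\omega$ used in [1,2].

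The atoms of the material form a random set $X$ whose law is invariant under translations and rotations. It may be a liquid, a glass, or a randomly placed and oriented crystal. Its pair correlation function is $g(r)$, which is a measure for a crystal. The symbol $\langle\cdot\rangle_0$ denotes the average conditioned on an atom at the origin. A body consists of the atoms of $X$ in a given region, and $E$ is its mean energy.

Stability means that, for a fixed $0\le m<1$,

$$
K_S(\omega)\ge -m\quad\text{for all $\omega$ and all finite }S\subset X. \tag{3}
$$

We show below that every arrangement with minimum distance $\lambda$ satisfies

$$
-q\le K_S(\omega)\le\frac{3q}{2}\,\frac{\alpha(i\omega)}{\alpha(0)},\qquad q=\frac{32\,\alpha(0)}{3\lambda^3}. \tag{4}
$$

Thus (3) is automatic, with $m=q$, when $q<1$. For solid argon $q\approx0.33$.

Earlier closed results for the ball are of second order. The large distance term $23(\varepsilon-1)^2/1536\pi a$ was obtained in [4], and the complete dispersive energy in [2,5]. Beyond that order the macroscopic non-dispersive theory has a logarithmic divergence [6]. The extraction of a finite self-stress from it has been disputed [7,8].

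In the atomic model the energy of a ball of radius $a$ is, to all orders,

$$
E(a)=\frac{4\pi^2\rho^2}{3}\int_{\lambda/2}^{a}db\,\frac{a^3-b^3}{b^2}\int_\lambda^{2b}dr\,r^3g(r)\,W_b(r),\qquad W_b(r)\le0. \tag{5}
$$

Here $W_b(r)$ is the screened potential of two atoms $x,y$ at distance $r$ on the surface of a ball of radius $b$. If $S$ is the set of atoms inside that ball, then

$$
W_b(r)=\Big\langle\frac1{2\pi}\int_0^\infty d\omega\,\ln\det\big(1-\Gamma_{xx}^{-1}\Gamma_{xy}\Gamma_{yy}^{-1}\Gamma_{yx}\big)\Big\rangle, \tag{6}
$$

where $\Gamma_{uv}=\delta_{uv}+K_{uv}-K_{uS}(1+K_S)^{-1}K_{Sv}$. The average is over $X$, given atoms at $x$ and $y$, and over the circle of possible centres. It follows that $E$ is a concave function of the volume at fixed density.

In the lowest order $W_b=U$. The integral over $b$ is then elementary, and (5) becomes

$$
E_2=2\pi\rho^2\int_\lambda^{2a}dr\,r^2g\,U\Big(\frac{4\pi}3a^3-\pi a^2r+\frac{\pi}{12}r^3\Big). \tag{7}
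$$

For $g=1$ beyond $\lambda$, this is the pair sum evaluated in [1,2]. For a body of any size and shape, the full energy and its pair sum $E_2$ obey

$$
\frac1{1+q}\le\frac{E}{E_2}\le\frac1{1-m}. \tag{8}
$$

For $q<1$ the error of the dilute approximation is therefore at most $q|E|$, uniformly in the radius.

*Proof of (4) and (8).* Following Onsager [9], smear each dipole with a radial probability density $\chi$ supported in a ball of radius $R\le\lambda/2$. Put $\tilde T_{xy}=(\chi*T_\omega*\chi)(x-y)$, including $x=y$. Here $T_\omega$ is the distribution with Fourier transform

$$
\hat T_\omega=4\pi\Big[1-\frac{k^2-\mathbf{kk}}{k^2+\omega^2}\Big],\qquad 0\le\hat T_\omega\le4\pi. \tag{9}
$$

The translates of $\chi$ do not overlap, so $0\le\tilde T\le4\pi\|\chi\|_2^2$. Away from the origin $\Delta T_\omega=\omega^2T_\omega$. The mean value theorem gives

$$
\tilde T_{xy}=j^2\,T_\omega(x-y)\quad(x\ne y),\qquad j(\omega)=\int\chi\,\frac{\sinh\omega r}{\omega r}\,d^3r\ge1. \tag{10}
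$$

The diagonal blocks equal $\frac{4\pi}3\|\chi\|_2^2(1+2\beta)$, where $\beta$ is the mean of $\omega^2/(k^2+\omega^2)$ with weight $|\hat\chi|^2$.

Take $\chi$ uniform and $R=\lambda/2$. Then

$$
-\frac{1+2\beta}{j^2}\le\frac{R^3K}{\alpha(i\omega)}\le2.
$$

Put $\zeta=2\omega^2R^2/5$. The mean of $k^{-2}$ is $2R^2/5$, so Jensen's inequality gives $\beta\le\zeta/(1+\zeta)$. Also $j\ge1+\zeta/4$. Hence

$$
\frac{1+2\beta}{j^2}\le\frac{1+3\zeta}{1+\frac32\zeta+\frac9{16}\zeta^2}\le\frac43,
$$

the last step being equivalent to $(2-3\zeta)^2\ge0$. This proves (4).

Since $\mathrm{Tr}\,K=0$, the eigenvalues $\kappa$ of $K$ satisfy

$$
-\ln\det(1+K)=\sum_\kappa\kappa^2\int_0^1\frac{t\,dt}{1+t\kappa}. \tag{11}
$$

The integral is at most $1/[2(1-m)]$. By Jensen's inequality it is at least $1/[2(1+2\kappa/3)]\ge1/[2(1+q)]$. The pair sum is obtained by replacing it with $1/2$, so (8) follows.

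*Proof of (5).* Write $\delta_x\mathcal E(S)=\mathcal E(S\cup\{x\})-\mathcal E(S)$. Assemble the ball by adding atoms in the order of their distance from the centre. By translation invariance, ties have probability zero. Each atom is added on the surface of the ball already built, so

$$
E(a)=4\pi\rho\int_0^ab^2\mu(b)\,db,\qquad
\mu(b)=\int\frac{d\mathbf n}{4\pi}\big\langle\delta_0\mathcal E(X\cap B_{b,\mathbf n})\big\rangle_0. \tag{12}
$$

Here $B_{b,\mathbf n}$ is the open ball of radius $b$ centred at $b\mathbf n$.

For fixed $\mathbf n$ these balls increase with $b$. An atom $y$ with $\mathbf n\cdot y>0$ enters at $b_y=|y|^2/(2\mathbf n\cdot y)$, and for almost every $\mathbf n$ the numbers $b_y$ are distinct. Since $\delta_0\mathcal E(\emptyset)=0$,

$$
\delta_0\mathcal E(X\cap B_{b,\mathbf n})=\sum_{y:\ 0<b_y<b}\delta_y\delta_0\mathcal E(X\cap B_{b_y,\mathbf n}).
$$

Schur's determinant formula gives

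$$
\delta_y\delta_0\ln\det(1+K)=\ln\det\Gamma-\ln\det\Gamma_{00}-\ln\det\Gamma_{yy},
$$

where $\Gamma$ is the $6\times6$ matrix with blocks $\Gamma_{uv}$. This is the integrand of (6). By (3), $\Gamma>0$, so Fischer's inequality [10] shows that the integrand is non-positive.

For each $y$, replace $\mathbf n$ by $b'=b_y$ and the azimuth $\varphi$ about $y$. Then $d\mathbf n=|y|\,db'd\varphi/(2b'^2)$ with $b'>|y|/2$, and

$$
\mu(b)=\pi\rho\int_{\lambda/2}^b\frac{db'}{b'^2}\int_\lambda^{2b'}dr\,r^3g(r)W_{b'}(r).
$$

Substitution in (12) yields (5). The derivative $dE/dV=\rho\mu(a)$ is non-increasing, which gives concavity.

We now turn to the force. As in [1], the body expands homogeneously with its number of atoms fixed, $S\to sS$. For every stable $S$ with at least two atoms, and at every frequency,

$$
\partial_s\ln\det(1+K_{sS})\big|_{s=1}\ge-\ln\det(1+K_S)>0. \tag{13}
$$

Thus $\partial_s\mathcal E\ge|\mathcal E|$ for any shape, and the force on unit area of the ball is attractive:

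$$
F=-\frac{\partial_sE}{4\pi a^3}\le-\frac{|E|}{4\pi a^3}. \tag{14}
$$

Summing (13) over Matsubara frequencies gives attraction at any temperature. If $\alpha$ obeys the Kramers–Kronig relation and $q\le4$, the zero-temperature bound improves to

$$
\partial_s\mathcal E\ge3|\mathcal E|. \tag{15}
$$

Zhu [11] recently proved (15) for any number of non-retarded dipoles and for two retarded dipoles, allowing also anisotropy and external fields. Equations (13) and (15) cover any number of retarded isotropic atoms.

*Proof of (13).* Let $D$ replace each $3\times3$ block by one third of its trace times the unit matrix. From (1),

$$
DT=\frac{2\xi^2e^{-\xi}}{3r^3},\qquad T-DT=\frac{(3+3\xi+\xi^2)e^{-\xi}}{r^3}\Big(\frac13-\hat{\mathbf r}\hat{\mathbf r}\Big).
$$

Differentiation gives

$$
-r\partial_rT=(3+\psi)T-\phi\,DT,\qquad \phi=\frac{6+3\xi}{3+3\xi+\xi^2},\qquad\psi=\xi+\phi-2.
$$

Put

$$
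c_t=\frac{t^2}{t^2+\xi^2},\qquad p(t)=\frac2\pi\,\frac{9+3t^2}{9+3t^2+t^4}.
$$

Partial fractions give $\phi=\int_0^\infty c_t\,p\,dt$, and in particular $\int_0^\infty p\,dt=2$. Since $\frac2\pi\int_0^\infty(1-c_t)dt=\xi$, we also have

$$
\psi=\int_0^\infty(1-c_t)\Big(\frac2\pi-p\Big)dt.
$$

This is a case of Grosswald's representation of ratios of Bessel functions [12]. Both $p$ and $2/\pi-p$ are positive.

Let $M=1+K$, and let $c_t\circ$ multiply the block $xy$ by $c_t$ at $\xi=\omega|x-y|$. At $s=1$,

$$
\partial_sM=-K+\int_0^\infty\Big(\frac2\pi-p\Big)(c_t\circ M-M)\,dt+\int_0^\infty p\,(c_t\circ DM-M)\,dt. \tag{16}
$$

The function $c_t$ equals one at the origin and has a positive Fourier transform, of Yukawa form. Hence $c_t\circ$ is an average of conjugations by the unitary matrices $\mathrm{diag}(e^{i\mathbf k\cdot x})$. The map $D$ is the average of conjugations by a common rotation of all dipoles.

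For any unitary $O$, the matrix $M^{-1}OMO^\dagger$ has positive eigenvalues with product one. Its trace is therefore at least $\mathrm{Tr}\,1$. So both integrals in (16) contribute non-negatively to $\mathrm{Tr}\,M^{-1}\partial_sM$, and

$$
\partial_s\ln\det M\ge-\mathrm{Tr}\,M^{-1}K=\mathrm{Tr}(M^{-1}-1)\ge-\ln\det M.
$$

The right side is positive by (11). Differentiation commutes with the frequency integral and the average, because of (3), the exponential decay in $\omega$, and the bounded number of atoms.

*Proof of (15).* Put $u=\alpha(i\omega)/\alpha(0)$ and $\eta=-d\ln u/d\ln\omega$. The Kramers–Kronig relation says that $u$ is an average of $w=(1+\omega^2/x^2)^{-1}$ over $x$. Hence $\eta u=2\,\overline{w(1-w)}\le2u(1-u)$, so that $3-\eta\ge1+2u$.

Change the variable in (2) to $s\omega$ before differentiating. This gives

$$
\partial_s\mathcal E=|\mathcal E|+\frac1{2\pi}\int_0^\infty d\omega\,(3-\eta)\sum_\kappa\frac{\kappa^2}{1+\kappa}.
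$$

By (4), $\kappa\le6u$. Therefore

$$
(1+\kappa)\int_0^1\frac{t\,dt}{1+t\kappa}\le\frac12+\frac{\max(\kappa,0)}6\le\frac{1+2u}2.
$$

Comparison with (11) shows that the frequency integral contributes at least $2|\mathcal E|$.

## 3. Casimir energy of a dielectric body of arbitrary smooth shape

Let $\Omega$ be a bounded open set with $C^2$ boundary. Let $V$, $A$ and $\mathcal H=\int H\,dS$ be the volume, area and integrated mean curvature of $a\Omega$. For a ball $\mathcal H=4\pi a$. Under the stability condition (3) alone,

$$
E=eV+\sigma A+\gamma\mathcal H+o(a),\qquad a\to\infty, \tag{17}
$$

where $e$, $\sigma$ and $\gamma$ are finite and independent of the shape.

The pair values are $e_2=2\pi\rho^2\int r^2gU\,dr<0$ and $\sigma_2=-\frac\pi2\rho^2\int r^3gU\,dr>0$. The second is the surface energy of Fowler's sharp-interface model [13]. To all orders,

$$
\frac1{1+q}\le\frac e{e_2}\le\frac1{1-m},\qquad
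\frac1{(1+3q/2)^2}\le\frac\sigma{\sigma_2}\le\frac1{(1-m)^2}. \tag{18}
$$

Thus the volume energy is always negative and the surface energy is always positive.

The dilute formula has no term linear in $a$. Such a term first appears in the third order:

$$
\gamma=\frac{\rho^3}{12\pi}\int d^3r\,d^3r'\,g_3\,\triangle\,U_3+O(\alpha^4). \tag{19}
$$

Here $g_3$ is the triplet correlation function and $\triangle$ is the area of the triangle $0,\mathbf r,\mathbf r'$. The function $U_3=\frac1\pi\int_0^\infty\alpha^3\,\mathrm{tr}(T_{12}T_{23}T_{31})\,d\omega$ is the retarded Axilrod–Teller potential [14].

Expansions like (17) are known for convolution operators [15] and for ergodic operators on boxes [16], under decay conditions on the kernel. They do not apply here. The atoms are discrete, and as $\omega\to0$ the kernel becomes $r^{-3}$, which is not summable. We overcome this by writing the energy through quantities that increase when atoms are added. The method does not separate the constant and $1/a$ terms beyond second order. For the ball they remain contained in (5).

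In the proof we set $\lambda=1$. Constants $C,c>0$ depend only on $\Omega$, $m$ and an upper bound for $\alpha(0)$. Functions of atomic configurations are considered on sets with distances at least $1$ that satisfy (3).

*Volume available to a cluster.* Let $Y\ni0$ be a finite set of diameter $d$. Let $v(Y)$ be the volume of $\{z:Y+z\subset a\Omega\}$, averaged over rotations of $Y$. Denote by $w$ the mean width of the convex hull of $Y$, and by $\mathcal A$ its surface area, with both faces counted if it is flat. Then

$$
v=V-\frac w2A+\frac{\mathcal A}{4\pi}\mathcal H+o(a),\qquad\Big|v-V+\frac w2A\Big|\le Cad^2. \tag{20}
$$

For balls this type of expansion is known [17], and the general calculation is as in [15].

Let $z$ lie at depth $t$ below a boundary point with outward normal $\mathbf n$ and second fundamental form $\mathrm{II}$. The depth of $z+x$ is $t-\mathbf n\cdot x-\frac12\mathrm{II}(x)+o(1/a)$. For almost every orientation, $h=\max_Y\mathbf n\cdot x$ is attained at a single point $x_*$. The cluster then fits when $t>h+\frac12\mathrm{II}(x_*)+o(1/a)$. The volume element is $(1-2Ht+O(a^{-2}))\,dS\,dt$. So the available volume is

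$$
V-\int dS\,\big[h+\tfrac12\mathrm{II}(x_*)-Hh^2\big]+o(a).
$$

Averaging over rotations about $\mathbf n$ replaces $\mathrm{II}(x_*)$ by $H|\nabla h|^2$, with the gradient taken on the unit sphere. The mean of $h$ is $w/2$. Minkowski's formula [18] reads $\mathcal A=\int(h^2-\frac12|\nabla h|^2)\,d\mathbf n$. This gives the expansion in (20).

For $d\le ca$, the same calculation with errors $O(d^2/a)$ in the depth gives the bound in (20). For $d>ca$, each of its three terms is at most $Cad^2$.

*Local energies.* For a function $\Psi(S)$, put $\bar\Psi=\langle\Psi(X\cap a\Omega)\rangle$. We say that $\Psi$ has an *expansion of size* $B$ if there are shape-independent numbers $c_1,c_2,c_3$, bounded by $CB$, such that

$$
|\bar\Psi-c_3V-c_2A|\le CBa\quad(a\ge1),\qquad\bar\Psi=c_3V+c_2A+c_1\mathcal H+o(a).
$$

By dominated convergence, sums and integrals of such functions have expansions whenever their sizes are summable.

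**Lemma.** Let $\Phi(S)$ be rotation invariant and depend only on $S\cap B_L$, where $B_L$ is the ball of radius $L\ge1$ about the origin. Suppose $\Phi(\emptyset)=0$ and $|\Phi|\le P$. Then $\Psi(S)=\int d^3z\,\Phi(S-z)$ has an expansion of size $PL^5$. If also $\Phi$ is non-decreasing in $S$ and $\Psi(S)\le P\,\#S$, it has an expansion of size $PL^2$.

*Proof.* Put $f(t)=\langle\Phi(X\cap\{x_3<t\})\rangle$. This function vanishes for $t<-L$ and equals a constant $c_3$ for $t>L$. Set $c_2=\int[f(t)-c_3\theta(t)]\,dt$, so that $|c_2|\le3PL$.

First let $L\le ca$, and let $z$ have signed depth $t$. For $|t|>L$ the mean integrand of $\bar\Psi$ is exactly $c_3\theta(t)$. For $|t|\le L$, the body seen within distance $L$ of $z$ lies between two half-spaces of depths $t\pm\delta$, with $\delta=CL^2/a$.

The slab between them contains an atom within that distance with probability at most $C\delta L^2$. So the mean integrand differs from $f(t)$ by at most $CP\delta L^2$. In the monotone case it differs by at most $f(t+\delta)-f(t-\delta)$, whose integral over $t$ is at most $2P\delta$. Integration with the volume element $(1+O(L/a))\,dS\,dt$ gives the errors $CPL^5a$ and $CPL^2a$ respectively.

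If $L>ca$, then $|c_3V|+|c_2A|\le CPL^2a$. Also $|\bar\Psi|\le CPL^3V$ in general, and $|\bar\Psi|\le CPV$ in the monotone case. The same error bounds follow.

To obtain the third coefficient, decompose $\Psi$ into irreducible many-body terms, $\Psi(S)=\sum_{Y\subset S}\hat\Psi(Y)$. They are bounded, invariant under rigid motions, and vanish when the diameter of $Y$ exceeds $2L$. Hence

$$
\bar\Psi=\rho\,\Big\langle\sum_{0\in Y\subset X}\frac{\hat\Psi(Y)}{\#Y}\,v(Y)\Big\rangle_0,
$$

with a bounded number of non-zero terms. Now (20) gives the expansion, with a shape-independent $c_1$. The bound on $c_1$ follows by taking a ball. ∎

*Monotone representation of the energy.* Take the smearing density $\chi$ smooth and supported in $B_{1/4}$, and write $\tilde T(\nu)$ for the smeared matrix at frequency $\nu$. Fix $\omega>0$. Put $\tilde\alpha=\alpha(i\omega)/j(\omega)^2$, which is at most $Ce^{-c\omega}$, and define

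$$
N(\nu)=1+K(\omega)+\tilde\alpha\,[\tilde T(\nu)-\tilde T(\omega)],\qquad\nu\ge\omega.
$$

By (10), the off-diagonal blocks of $N$ are $\tilde\alpha\tilde T_{xy}(\nu)$.

From (9), $\partial_\nu\hat T_\nu=8\pi\nu(k^2-\mathbf{kk})/(k^2+\nu^2)^2$. Therefore

$$
\partial_\nu\tilde T_{xy}=\int d^3z\,Q(x-z)Q(y-z)^T,\qquad
Q(x)\,\mathbf p=\sqrt{8\pi\nu}\;\nabla\Big(\chi*\frac{e^{-\nu r}}{4\pi r}\Big)(x)\times\mathbf p.
$$

In particular $N$ increases with $\nu$, and $1-m\le N\le C$. As $\nu\to\infty$, it tends to a multiple $n_\infty$ of the unit matrix. This number is independent of $S$ and satisfies $0\le\ln n_\infty\le C\tilde\alpha$.

Integrating $\partial_\nu\ln\det N$ gives

$$
\ln\det(1+K_S)=3\,\#S\,\ln n_\infty-\tilde\alpha\int_\omega^\infty d\nu\int d^3z\,\Phi_\nu(S-z), \tag{21}
$$

where

$$
\Phi_\nu(S)=\mathrm{tr}\,Q_S^TN_S^{-1}Q_S=\max_u\,\mathrm{tr}\,(2u^TQ_S-u^TN_Su). \tag{22}
$$

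Here $Q_S$ is the column of blocks $Q(x)$, $x\in S$, and $u$ runs over columns of the same size. The maximum shows that $\Phi_\nu$ is non-decreasing in $S$.

*Localization.* Put $\ell=\max(1,1/\nu)$ and $P_\nu=\min(\nu,\nu^{-3})$. The explicit kernels give

$$
|Q(x)|\le C\sqrt{P_\nu}\,\frac{e^{-|x|/2\ell}}{(1+|x|)^2},\qquad
|\tilde T_{xy}(\nu)|\le C\,\frac{e^{-r/4\ell}}{r^3},\quad r=|x-y|\ge1.
$$

For $\nu>1$ the first bound is obtained by putting the gradient on $\chi$. It follows that $\Phi_\nu\le CP_\nu$ and $\int d^3z\,\Phi_\nu(S-z)\le CP_\nu\#S$.

Next we use the Combes–Thomas argument [19]. Let $\Lambda$ be multiplication by $e^{\epsilon|x|/\ell}$, with $0<\epsilon\le1/8$. The Schur test gives

$$
\|\Lambda N\Lambda^{-1}-N\|\le\frac{C\epsilon}{\ell}\,\sup_x\sum_{y\ne x}\frac{e^{-r/8\ell}}{r^2}\le C\epsilon.
$$

Fix $\epsilon$ so that this is at most $(1-m)/2$. Then $\|\Lambda N^{-1}\Lambda^{-1}\|\le2/(1-m)$. The maximizer $u=N^{-1}Q_S$ in (22) therefore satisfies $\|\Lambda u\|^2\le CP_\nu$.

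Use the restriction of $u$ to $B_L$ as a trial vector for $S\cap B_L$. The loss in (22) is $\mathrm{tr}\,u_{\rm out}^TNu_{\rm out}$, where $u_{\rm out}$ is the discarded part. Hence

$$
0\le\Phi_\nu(S)-\Phi_\nu(S\cap B_L)\le CP_\nu\,e^{-2\epsilon L/\ell}. \tag{23}
$$

*Proof of (17).* Put $L_k=2^k\ell^{5/4}$ and write

$$
\Phi_\nu(S)=\Phi_\nu(S\cap B_{L_0})+\sum_{k\ge0}\big[\Phi_\nu(S\cap B_{L_{k+1}})-\Phi_\nu(S\cap B_{L_k})\big].
$$

Apply the monotone case of the lemma to the first term. Apply the general case, with (23), to the others. Then $\int d^3z\,\Phi_\nu(S-z)$ has an expansion of size

$$
CP_\nu\Big[\ell^{5/2}+\sum_{k\ge0}L_{k+1}^5\,e^{-2\epsilon2^k\ell^{1/4}}\Big]\le CP_\nu\,\ell^{5/2}=C\min(\nu^{-3/2},\nu^{-3}).
$$

The first term of (21) contributes only to the volume coefficient. So $\ln\det(1+K_S(\omega))$ has an expansion of size

$$
C\,e^{-c\omega}\,(1+\omega^{-1/2}). \tag{24}
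$$

This is integrable over $\omega$, which proves (17).

*Proof of (18).* The bounds on $e$ follow from (8). For $\sigma$ we use a second-order trace estimate of the kind given in [20].

Split $S$ into $S_1$ and $S_2$, and write $K=K'+J$ with $K'=K_{S_1}\oplus K_{S_2}$. For $0\le t\le1$, the matrix $K'+tJ$ is a convex combination of $K$ and $K'$. Its spectrum thus lies in $[-m,3q/2]$. The function $\ln\det(1+K'+tJ)$ has zero first derivative at $t=0$. Its second derivative is $-\mathrm{Tr}\,[(1+K'+tJ)^{-1}J]^2$.

Hence the ratio of $\mathcal E(S)-\mathcal E(S_1)-\mathcal E(S_2)$ to its pair value lies between $(1+3q/2)^{-2}$ and $(1-m)^{-2}$.

Take $S_1=X\cap B_a$ and $S_2=X\cap(B_{2a}\setminus B_a)$. By (17), the mean of this energy difference is $-8\pi a^2\sigma+O(a)$. Its pair value is $-8\pi a^2\sigma_2+o(a^2)$, because the volume of points of $B_a$ carried into the shell by a shift $\mathbf r$ is at most $\pi a^2r$ and is asymptotic to it. This proves (18).

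*Proof of (19).* Multiply $\alpha$ by a small factor $\tau$. By (24), frequencies $\omega<e^{-c/\tau}$ contribute an exponentially small amount to $\gamma$. For the remaining frequencies,

$$
\vartheta:=\sup_x\sum_y|K_{xy}|\le C\tau\,e^{-\omega/4}\ln(2+1/\omega)\le\tfrac12 .
$$

The expansion of $\ln\det(1+K)$ in closed paths therefore converges absolutely.

A closed path with steps $r_1,\dots,r_n$ has $d^2\le n\sum r_i^2$. Also $r^2|K_{xy}|\le C\tau$. Thus the paths of $n$ steps from a given atom satisfy $\sum d^2\prod|K|\le Cn^2\tau\vartheta^{n-1}$. So (20) can be applied term by term, and each path enters $\gamma$ with the weight $\mathcal A/4\pi$.

This weight vanishes for $n=2$ and equals $\triangle/2\pi$ for $n=3$. The terms $n\ge4$ sum to $O(\tau\vartheta^3)$, whose frequency integral is $O(\tau^4)$. This proves (19).

As an example, restore $\lambda$, neglect retardation, and take $g_3=1$ when all three distances exceed $\lambda$ and zero otherwise. This is the low-density form for hard spheres. For a triangle with sides $r_i$ and angles $\theta_i$,

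$$
U_3=C_9\,\frac{1+3\cos\theta_1\cos\theta_2\cos\theta_3}{(r_1r_2r_3)^3},\qquad C_9=\frac3\pi\int_0^\infty\alpha^3(i\omega)\,d\omega .
$$

In terms of the circumradius $R$,

$$
\frac{\triangle\;d^3r\,d^3r'}{(r_1r_2r_3)^3}=\frac{2\pi^2}{R^2}\,dR\,d\theta_1d\theta_2,\qquad R>\frac\lambda{2\sin\theta},
$$

where $\theta$ is the smallest angle. After integration over $R$ and one angle, the leading term of (19) is

$$
\begin{aligned}
\gamma_3&=\frac{\pi\rho^3C_9}{\lambda}\int_0^{\pi/3}\!d\theta\,\sin\theta\Big[(\pi-3\theta)\big(1-\tfrac32\cos^2\theta\big)+\tfrac32\cos\theta\sin3\theta\Big]\\
&=\frac{\pi\rho^3C_9}{\lambda}\Big(\frac\pi2-\frac{57\sqrt3}{80}\Big)>0 .
\end{aligned} \tag{25}
$$
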